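\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Symmetrical Multilevel Diversity Coding\\ with Arbitrary Secrecy Requirements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Secure Symmetrical Multilevel Diversity Coding (S-SMDC), all sources are protected jointly up to one common threshold. Superposition coding then achieves the minimum sum rate (Balasubramanian et al., 2013) and the entire admissible rate region (Jiang, Marukala, and Liu, 2014). This paper allows any group of sources to be protected up to any threshold. First, the minimum sum rate and the minimum key rate are determined for every such problem by an explicit recursion, and one layered linear code attains both. This gives the minimum sum rate of weakly secure SMDC and the optimal information ratio of weakly secure multiple threshold schemes, both previously known only in special cases. Second, the entire region of encoder and key rates is determined under a nesting condition on the thresholds. Without this condition, layered coding is shown to be suboptimal already for four encoders, but always within a factor $1+\ln L$ of every admissible tuple of $L$ encoder rates.
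\end{abstract}

\section{Introduction}
In Symmetrical Multilevel Diversity Coding (SMDC), independent sources are stored by $L$ encoders, and each source has to be recoverable from every set of encoders of a prescribed size. The model goes back to Roche \cite{Roc} and Yeung \cite{Yeu}. Coding each source on its own, known as \emph{superposition coding}, attains the minimum sum rate \cite{RYH} and indeed the entire admissible rate region \cite{YZ}. An explicit description of that region is given in \cite{GY}.

Balasubramanian, Ly, Li, Liu, and Miller \cite{BLLLM} added the requirement that any $N$ encoders reveal nothing about the whole collection of sources. They proved that superposition coding still attains the minimum sum rate, and conjectured that it attains the entire region. Jiang, Marukala, and Liu \cite{JML} proved the conjecture.

Much less is known when the sources have different secrecy requirements, because one source can then act as a key for another. Guo, Tian, Liu, and Yeung \cite{GTLY} gave each source its own threshold and protected the sources individually. They identified the thresholds for which superposition coding is sum-rate optimal. They also found the rate region when the first few sources are maximally protected and the others are unprotected. The minimum sum rate for general thresholds was left undetermined. Guo et al.\ \cite{GGX} studied thresholds that slide with the level of the source, and found the region for three encoders. In the language of secret sharing, De Santis and Masucci \cite{DM} treated a jointly secure setting in which separate coding is optimal. Wu, Liu, and Kang \cite{WLK} treated individually secure threshold schemes and obtained the optimal information ratio in three cases.

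We consider a model in which the secrecy requirements form an arbitrary list. Our main result, Theorem~\ref{thm:sum}, gives the minimum sum rate and the minimum key rate with no restriction on the list or on the source entropies. We then turn to the entire region. Theorem~\ref{thm:region} determines it, together with the key rate, for a class that contains the models whose regions were found in \cite{YZ,JML,GTLY,GGX}. The class also contains every problem in which the more important sources are both more robust and more secret. The same characterization is \emph{false} for general requirements, but it remains correct up to a logarithmic factor (Theorem~\ref{thm:general}). We do not determine the exact region in general.

Several ingredients come from earlier work. Generic linear precoding is a standard device in secure network coding \cite{CY,BN}, and sources were used as keys in \cite{GTLY,GGX}. Sliding windows were brought to SMDC in \cite{JML}, where conditioning on a set of encoders is also used to handle the eavesdropper. Our symmetrical layers correspond to the decomposition of a symmetrical polymatroid into uniform matroids \cite{ChY}. Splitting off the modular part of a polymatroid is a known operation; see \cite{MC}.

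Sec.~\ref{sec:sum} formulates the problem and determines the minimum sum rate. Sec.~\ref{sec:region} deals with the entire region, and Sec.~\ref{sec:con} lists what remains open. The code construction, a standard limiting argument, and two examples are in the appendices.

\section{The Minimum Sum Rate}\label{sec:sum}
\subsection{Problem Statement}
Write $\Omega_L:=\{1,\ldots,L\}$, let $\Omega_L^{(k)}$ be the collection of its subsets of size $k$, and put $z^+:=\max\{z,0\}$. The entries of a vector $(x_1,\ldots,x_L)$ in nondecreasing order are $x_{(1)},\ldots,x_{(L)}$, and $x_{(0)}:=0$.

Let $S_i$, $i\in\cI$, be finitely many independent discrete memoryless sources with finite alphabets and positive entropies, and let $H_\Sigma:=\sum_iH(S_i)$. Source $i$ has a \emph{reconstruction threshold} $m_i\in\Omega_L$. A \emph{secrecy requirement} is a pair $(T,a)$, where $\emptyset\ne T\subseteq\cI$ and $a$ is an integer with $0\le a<\min_{i\in T}m_i$. We are given an arbitrary set $\cF$ of requirements. We always include in $\cF$ the vacuous requirement $(\cI,0)$.

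An $(n,(M_1,\ldots,M_L))$ code produces outputs $X_l\in\{1,\ldots,M_l\}$, $l\in\Omega_L$. Each output is a function of the source sequences $S_\cI^n$ and of a random key. The key is independent of the sources and is known only to the encoders. A nonnegative tuple $(R_0,R_1,\ldots,R_L)$ is \emph{admissible} if, for every $\epsilon>0$ and all large $n$, some code has the following properties:
\begin{itemize}
\item (Rates) $\frac1n\log M_l\le R_l+\epsilon$ for all $l\in\Omega_L$, and $\frac1nH(X_{\Omega_L}|S_\cI^n)\le R_0+\epsilon$.
\item (Reconstruction) For all $i\in\cI$ and $U\in\Omega_L^{(m_i)}$, the sequence $S_i^n$ can be decoded from $X_U$ with error probability at most $\epsilon$.
\item (Perfect secrecy) $I(S_T^n;X_A)=0$ for all $(T,a)\in\cF$ and all $A\subseteq\Omega_L$ with $|A|\le a$.
\end{itemize}
The \emph{key rate} $R_0$ is the usual measure of the dealer's randomness in secret sharing; see, e.g., \cite{WLK}. Let $\cR$ be the set of admissible tuples, and let $R_{ms}$ be the minimum of $\sum_{l=1}^LR_l$ over $\cR$. A bar over a region denotes its projection onto $(R_1,\ldots,R_L)$. Thus $\overline\cR$ is the region with an unlimited key.

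Two families of problems are of particular interest. In both, source $i$ has a \emph{secrecy threshold} $N_i<m_i$.
\begin{itemize}
\item[1)] Under \emph{joint secrecy}, the requirements are $(\{i:N_i\ge a\},a)$ for all $a\le\max_iN_i$. The model of \cite{BLLLM,JML} is the case $N_i=N$, $m_i=N+i$.
\item[2)] Under \emph{individual secrecy}, the requirements are $(\{i\},N_i)$ for all $i$. This covers \cite{GTLY}, \cite{GGX}, and the weakly secure model of \cite{WLK}.
\end{itemize}

\subsection{Main Results}
The requirements enter our results only through the numbers
\begin{equation}
c(a,b):=\max_{(T,a')\in\cF:\;a'\ge a}\;\sum_{i\in T:\;m_i\le b}H(S_i),\qquad 0\le a\le b\le L,
\end{equation}
where an empty maximum is zero. Note that $c$ is nonincreasing in $a$ and nondecreasing in $b$, that $c(a,a)=0$, and that $c(0,L)=H_\Sigma$.

For $0\le j<t\le L$, a \emph{layer of type $(j,t)$} is a Reed--Solomon codeword of dimension $t-j$ that has one symbol at each encoder except the $j$ encoders of smallest rate. Any $t$ encoders determine the layer, whereas $a$ encoders leave at least $(t-j-a)^+$ dimensions undetermined. Given layer sizes $d=(d_{j,t})$ with $d_{j,t}\ge0$, put
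\begin{equation}
E_d(a,b):=\sum_{0\le j<t\le b}(t-j-a)^+d_{j,t}.
\end{equation}
The \emph{layered region} $\cR_{lay}$ consists of the tuples for which some $d\ge0$ satisfies
\begin{align}
\sum_{j<l}\;\sum_{t>j}d_{j,t}&\le R_{(l)},\qquad l\in\Omega_L,\label{eq:lay1}\\
E_d(a,b)&\ge c(a,b),\qquad 0\le a<b\le L,\label{eq:lay2}\\
E_d(0,L)&\le R_0+H_\Sigma.\label{eq:lay3}
\end{align}
Here $R_0$ does not take part in the ordering. The layers are not assigned to individual sources: one linear precoder spreads the sources over them.

\begin{lemma}\label{lem:ach}
For every problem, $\cR_{lay}\subseteq\cR$.
\end{lemma}

The proof is in Appendix~\ref{app:ach}. The main result of this section is that the layers with $j=0$, chosen greedily, minimize both the sum rate and the key rate.

\begin{theorem}\label{thm:sum}
For an arbitrary set of secrecy requirements, define $d_1^*,\ldots,d_L^*$ successively by
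\begin{equation}\label{eq:rec}
d_b^*:=\max_{0\le a<b}\;\frac1{b-a}\Big(c(a,b)-\sum_{t<b}(t-a)^+d_t^*\Big)^+ .
\end{equation}
Then
\begin{equation}\label{eq:main}
R_{ms}=L\sum_{t=1}^Ld_t^*,\qquad\qquad \min_{\cR}R_0=\sum_{t=1}^Lt\,d_t^*-H_\Sigma .
\end{equation}
Both minima are attained by one tuple, which has $R_1=\cdots=R_L$.
\end{theorem}

For the model of \cite{BLLLM}, the recursion gives $d_t^*=0$ for $t\le N$ and $d^*_{N+k}=H(S_k)/k$, which is the main theorem of that paper. For individual secrecy it takes the following form.

\begin{coro}\label{cor:ind}
Under individual secrecy, \eqref{eq:main} holds with
\begin{equation}\label{eq:ind}
d_b^*=\max\left\{0,\;\frac{\sum_{i:m_i\le b}H(S_i)-\sum_{t<b}t\,d_t^*}{b},\;
\max_{i:m_i=b}\frac{H(S_i)-\sum_{t<b}(t-N_i)^+d_t^*}{b-N_i}\right\}.
\end{equation}
\end{coro}

\begin{proof}
By \eqref{eq:rec}, $d_b^*$ is the least nonnegative value for which $\sum_{t\le b}(t-a)^+d_t^*\ge c(a,b)$ for all $a<b$. The conditions in \eqref{eq:ind} are necessary for this. They are also sufficient. The case $a=0$ is the second term. For $a\ge1$, a nonzero $c(a,b)$ equals $H(S_i)$ for some $i$ with $N_i\ge a$ and $m_i\le b$, and
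$\sum_{t\le b}(t-a)^+d_t^*\ge\sum_{t\le m_i}(t-N_i)^+d_t^*\ge H(S_i)$.
\end{proof}

Corollary~\ref{cor:ind} gives the minimum sum rate of the model of \cite{GTLY} for all thresholds and all entropies.\footnote{For the sliding thresholds $m_i=i$, $N_i=i-s$, $s\le i\le L$, the arXiv version of \cite{GGX} states that the minimum sum rate is $\sum_iLH(S_i)/i$. This needs a restriction on the entropies: if only $S_L$ is nonconstant, the minimum is $LH(S_L)/s$ by \cite{BLLLM}.} It also answers the question left open in \cite{WLK}. There the secrets are independent, $N_i=m_i-1$, and reconstruction is error-free. The \emph{information ratio} is the largest share entropy divided by the smallest secret entropy, and one seeks its infimum over all schemes and all secret distributions.

\begin{coro}\label{cor:ratio}
Suppose that $\nu_t$ secrets have reconstruction threshold $t$. Under individual secrecy, the optimal information ratio is $\sum_td_t^*$, where $d_b^*=0$ if $\nu_b=0$, and otherwise
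\[
d_b^*=\max\Big\{1,\;\frac1b\Big(\sum_{t\le b}\nu_t-\sum_{t<b}t\,d_t^*\Big)\Big\}.
\]
\end{coro}

\subsection{Proof of the Main Results}
A \emph{polymatroid} is a monotone submodular set function $h$ with $h(\emptyset)=0$. We write $h(B|A):=h(A\cup B)-h(A)$. An \emph{$L$-system} is a polymatroid $h$ on a finite set containing $\Omega_L$, together with subsets $Q_1,\ldots,Q_{L-1}$ disjoint from $\Omega_L$, such that
\begin{equation}\label{eq:sys}
h(Q_b|U)=0\qquad\text{for all }U\in\Omega_L^{(b)}.
\end{equation}
We set $Q_L:=\Omega_L$, so \eqref{eq:sys} also holds for $b=L$. The rates and the equivocations of the system are
\[
x_l:=h(l),\qquad e(a,b):=\min_{A\in\Omega_L^{(a)}}h(Q_b|A),\qquad 0\le a<b\le L.
\]
In particular, $e(0,L)=h(\Omega_L)$. The next lemma is proved in Appendix~\ref{app:lim}.

\begin{lemma}\label{lem:lim}
For every $(R_0,\ldots,R_L)\in\cR$ there is an $L$-system with $x_l\le R_l$ for all $l$, with $e(0,L)\le R_0+H_\Sigma$, and with $e(a,b)\ge c(a,b)$ for all $a<b$.
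\end{lemma}

The key to the converse is a splitting of the rates that bounds all the equivocations at once. Encoder indices are taken modulo $L$.

\begin{prop}\label{prop:win}
For every $L$-system there are numbers $r_l^{(t)}\ge0$, $l,t\in\Omega_L$, such that $\sum_tr_l^{(t)}=x_l$ and
\begin{equation}\label{eq:win}
e(a,b)\le\sum_{t=a+1}^b\;\sum_{u=1}^{t-a}r_{s+u}^{(t)}
\end{equation}
for all $a<b$ and all integers $s$. Equality holds for $(a,b)=(0,L)$.
\end{prop}

\begin{proof}
Let $\rho_l(t):=h(l\,|\,l-1,\ldots,l-t+1)$ for $t\in\Omega_L$, and let $\rho_l(L+1):=0$. The numbers $r_l^{(t)}:=\rho_l(t)-\rho_l(t+1)$ are nonnegative by submodularity, and they sum to $\rho_l(1)=x_l$.

Take $A=\{s-a+1,\ldots,s\}$ and $D=\{s+1,\ldots,s+b-a\}$. Since $|A\cup D|=b$, \eqref{eq:sys} gives
\[
h(Q_b|A)=h(D|A)-h(D|A\cup Q_b).
\]
By the chain rule, $h(D|A)=\sum_{u=1}^{b-a}\rho_{s+u}(a+u)$. Expand $h(D|A\cup Q_b)$ in the same order. Its $u$th term is conditioned on $Q_b$ and on the $a+u-1$ predecessors of $s+u$. If $b<L$, enlarge the latter set to the $b$ predecessors of $s+u$. These determine $Q_b$, so the term is at least $\rho_{s+u}(b+1)$. If $b=L$, the term equals $0=\rho_{s+u}(L+1)$. Hence
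\[
h(Q_b|A)\le\sum_{u=1}^{b-a}\big[\rho_{s+u}(a+u)-\rho_{s+u}(b+1)\big]=\sum_{u=1}^{b-a}\;\sum_{t=a+u}^br_{s+u}^{(t)},
\]
with equality when $b=L$. Exchanging the two sums completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
Call $(d_1,\ldots,d_L)\ge0$ \emph{feasible} if
\begin{equation}\label{eq:feas}
\sum_{t\le b}(t-a)^+d_t\ge c(a,b),\qquad 0\le a<b\le L.
\end{equation}
The vector $d^*$ is feasible by construction. Lemma~\ref{lem:ach}, with $d_{0,t}=d_t^*$ and $d_{j,t}=0$ for $j\ge1$, shows that the values in \eqref{eq:main} are attained together, with equal encoder rates.

Conversely, take an admissible tuple and the system of Lemma~\ref{lem:lim}. Put $d_t:=\frac1L\sum_lr_l^{(t)}$. Averaging \eqref{eq:win} over $s\in\Omega_L$ shows that $d$ is feasible and that
\[
L\sum_td_t=\sum_lx_l\le\sum_{l=1}^LR_l,\qquad\sum_tt\,d_t=e(0,L)\le R_0+H_\Sigma.
\]
It remains to show that $d^*$ minimizes both $\sum_td_t$ and $\sum_tt\,d_t$ among feasible vectors.

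Let $k$ be the first index with $d_k\ne d_k^*$. Feasibility and \eqref{eq:rec} force $\delta:=d_k-d_k^*>0$. Replace $d_k$ by $d_k^*$ and, if $k<L$, add $\delta k/(k+1)$ to $d_{k+1}$. The constraints with $b\le k$ hold because $d$ now agrees with $d^*$ up to index $k$. The constraints with $b>k$ are preserved because
\[
(k-a)^+\le\frac{k}{k+1}\,(k+1-a)^+\qquad\text{for all }a\ge0.
\]
Neither $\sum_td_t$ nor $\sum_tt\,d_t$ has increased. After at most $L$ such steps we reach $d^*$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The stated recursion is \eqref{eq:ind} with $N_i=m_i-1$ and unit entropies. Let $c$ refer to these unit entropies. Divide the entropy function of any scheme by its smallest secret entropy. As in Appendix~\ref{app:lim}, this is an $L$-system with $e\ge c$. The proof above then gives $\max_lx_l\ge\frac1L\sum_lx_l\ge\sum_td_t^*$.

For the other direction, note that $d^*$ is rational. Steps 2 and 3 of Appendix~\ref{app:ach} apply to uniform secrets of a suitable common length, with no rounding and no decoding error.
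\end{proof}

\section{The Entire Admissible Rate Region}\label{sec:region}
\subsection{Problem Statement}
We now ask whether $\cR=\cR_{lay}$. Call a pair $(a,b)$ with $a<b$ \emph{critical} if
\[
c(a,b)>c(a+1,b)\quad\text{and}\quad c(a,b)>c(a,b-1).
\]
Like $c$, the function $E_d$ is nonincreasing in $a$ and nondecreasing in $b$. By induction on $b-a$, \eqref{eq:lay2} therefore holds for all pairs once it holds for the critical ones.

Call $(a,b)$ \emph{long} if $b-a\ge2$. A set of pairs is \emph{almost nested} if any two of its long pairs $(a,b)$ and $(a',b')$ satisfy
\begin{equation}\label{eq:nest}
b<b'\quad\Longrightarrow\quad a'\le a+1.
\end{equation}
No condition is placed on pairs with $b-a=1$. Adding $(0,L)$ to an almost nested set leaves it almost nested.

\subsection{Main Results}
\begin{theorem}\label{thm:region}
If the critical pairs are almost nested, then $\cR=\cR_{lay}$.
\end{theorem}

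\begin{coro}\label{cor:region}
We have $\cR=\cR_{lay}$ in each of the following cases:
\begin{itemize}
\item[1)] joint secrecy, provided that $N_k\le N_i+1$ whenever $m_i<m_k$;
\item[2)] individual secrecy, provided that $N_i\in\{0,1,m_i-1\}$ for every $i$;
\item[3)] arbitrary requirements with $L\le3$.
\end{itemize}
\end{coro}

\begin{proof}
In case 1, $c(a,b)$ is the sum of $H(S_i)$ over all $i$ with $N_i\ge a$ and $m_i\le b$. Let $(a,b)$ and $(a',b')$ be critical with $b<b'$. Some source $i$ has $N_i=a$ and $m_i\le b$, and some source $k$ has $N_k\ge a'$ and $m_k=b'$. Hence $a'\le N_k\le N_i+1=a+1$.

In case 2, a critical pair either has $a=0$ or equals some $(N_i,m_i)$. Thus every long critical pair has $a\le1$. The same is true in case 3.
\end{proof}

Case 1 includes all thresholds that do not increase with $m_i$. With a constant threshold it is the model of \cite{BLLLM,JML}, for which the theorem adds the tradeoff with the key rate. Cases 2 and 3 contain the models whose regions were found in \cite{GTLY} and \cite{GGX}, respectively. Our proof does not rely on these results or on \cite{YZ}.

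The next theorem describes what happens without the nesting condition. Let $\gamma_L:=\sum_{k=1}^L1/k\le1+\ln L$.

\begin{theorem}\label{thm:general}
\mbox{}
\begin{itemize}
\item[1)] For every problem, $(R_1,\ldots,R_L)\in\overline\cR$ implies $(\gamma_LR_1,\ldots,\gamma_LR_L)\in\overline\cR_{lay}$.
\item[2)] For $L=4$ there is a problem with $\overline\cR\ne\overline\cR_{lay}$. In particular, $a+1$ cannot be replaced by $a+2$ in \eqref{eq:nest}.
\item[3)] For $L=8$ there is a problem for which superposition coding achieves the minimum sum rate but not the entire region $\overline\cR$.
\end{itemize}
Parts 2 and 3 hold under both joint and individual secrecy.
\end{theorem}

Part 3 shows that the step from sum-rate optimality to optimality for the whole region, which is valid in \cite{YZ} and \cite{JML}, can fail once the thresholds differ.

Theorem~\ref{thm:region} rests on a weighted inequality for $L$-systems. A \emph{weight} is an array $\mu=(\mu_{a,b})_{0\le a<b\le L}$ of real numbers, all nonnegative except possibly $\mu_{0,L}$. The free sign of $\mu_{0,L}$ will account for the key rate. For $t\in\Omega_L$, $0\le j\le L$, and $x\in[0,\infty)^L$, define
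\begin{gather*}
\psi_t(z):=\sum_{a<b,\;b\ge t}\mu_{a,b}\,(z-a)^+,\qquad
\Lambda_j:=\max_{t\in\Omega_L}\big(\psi_t(t-j)\big)^+,\\
V_\mu(x):=\sum_{j=0}^{L-1}\Lambda_j\,\big(x_{(j+1)}-x_{(j)}\big).
\end{gather*}

\begin{prop}\label{prop:key}
For every $L$-system and every weight $\mu$ with almost nested support,
\begin{equation}\label{eq:key}
V_\mu(x_1,\ldots,x_L)\ge\sum_{a<b}\mu_{a,b}\,e(a,b).
\end{equation}
\end{prop}

\subsection{Proof of the Main Results}
\begin{proof}[Proof of Proposition~\ref{prop:key}]
We first record two properties of $V_\mu$. The function $\psi_t$ vanishes on $(-\infty,0]$. It is convex on $[0,\infty)$, since the only term that may have a negative coefficient is linear there. Its positive part is therefore convex and nondecreasing on $\mathbb R$. It follows that $\Lambda_j$ is convex and nonincreasing in $j$, with $\Lambda_L=0$. So the numbers $\lambda_l:=\Lambda_{l-1}-\Lambda_l$ are nonnegative and nonincreasing, and
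\[
V_\mu(x)=\sum_l\lambda_lx_{(l)}=\min_\pi\sum_l\lambda_lx_{\pi(l)},
\]
where $\pi$ ranges over all permutations. Thus $V_\mu$ is \emph{nondecreasing} and \emph{superadditive}.

We use induction on $L$. For $L=1$, \eqref{eq:key} reads $\mu_{0,1}^+x_1\ge\mu_{0,1}x_1$. Let $L\ge2$.

\emph{Reduction to $\mu_{1,L}=0$.} Obtain $\hat\mu$ from $\mu$ by moving the weight $\mu_{1,L}$ to the pair $(0,L)$. The support stays almost nested. Since $e(1,L)=e(0,L)-x_{(L)}$, the right side of \eqref{eq:key} increases by exactly $\mu_{1,L}x_{(L)}$. Each $\psi_t(z)$ with $z\ge1$ increases by $\mu_{1,L}$, so the left side increases by at most $\mu_{1,L}x_{(L)}$. Hence \eqref{eq:key} for $\hat\mu$ implies \eqref{eq:key} for $\mu$, and we may assume $\mu_{1,L}=0$.

There are now two cases. In each we build an $(L-1)$-system, whose quantities are marked by primes.

\emph{Case 1: the support contains no long pair $(a,L)$ with $a\ge2$.} Then the only pairs with $b=L$ that can carry weight are $(0,L)$ and $(L-1,L)$. We remove the private information of every encoder.

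Restrict $h$ to $\Omega_L\cup Q_1\cup\cdots\cup Q_{L-1}$, and put
\[
p_l:=h(l\,|\,\Omega_L\setminus\{l\}),\qquad h'(B):=h(B)-\sum_{l\in B\cap\Omega_L}p_l .
\]
By \eqref{eq:sys}, $\Omega_L\setminus\{l\}$ determines $Q_1,\ldots,Q_{L-1}$. Hence $h(l|B)\ge p_l$ for every $B$ not containing $l$, and $h'$ is a polymatroid. Moreover, $h'(Q_b|A)=h(Q_b|A)$ for $b<L$, and $h'(\Omega_L\setminus\{l\})=h'(\Omega_L)$ for all $l$.

Relabel the encoders so that $x_l-p_l$ is largest at $l=L$. Regard $h'$ as an $(L-1)$-system on the encoders $\Omega_{L-1}$, with $Q_b'=Q_b$ for $b\le L-2$. Since $\Omega_{L-1}$ determines $Q_{L-1}$, we have
\begin{equation}\label{eq:c1}
x_l'=x_l-p_l,\qquad e'(a,b)\ge e(a,b)\ \ (b\le L-1),\qquad e'(0,L-1)=e(0,L)-\sum_lp_l .
\end{equation}
Let $\mu'$ be the restriction of $\mu$ to $b\le L-1$, with $\mu_{0,L}$ added to the entry $(0,L-1)$. Its support is almost nested. For $t\le L-1$ and $z\le L-1$ we have $\psi_t'(z)=\psi_t(z)$, so $\Lambda_j\ge\Lambda_j'$. The induction hypothesis and \eqref{eq:c1} give
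\begin{equation}\label{eq:c1a}
V_\mu(x-p)\ge V_{\mu'}(x')\ge\sum_{a<b\le L-1}\mu_{a,b}\,e(a,b)+\mu_{0,L}\Big(e(0,L)-\sum_lp_l\Big).
\end{equation}
The term with $\mu_{0,L}$ uses the equality in \eqref{eq:c1}, so its sign does not matter. Next,
\[
\Lambda_j\ge\psi_L(L-j)=\mu_{0,L}(L-j)+\mu_{L-1,L}(1-j)^+,
\]
and $p_{(1)}=e(L-1,L)$. Therefore
\begin{equation}\label{eq:c1b}
V_\mu(p)\ge\mu_{0,L}\sum_lp_l+\mu_{L-1,L}\,e(L-1,L).
\end{equation}
Adding \eqref{eq:c1a} and \eqref{eq:c1b} and using superadditivity proves \eqref{eq:key}.

\emph{Case 2: the support contains a long pair $(a,L)$ with $a\ge2$.} By \eqref{eq:nest}, the only pairs with first entry $0$ that can carry weight are $(0,1)$ and $(0,L)$. We condition on the largest encoder.

Relabel so that $x_L=x_{(L)}$. Let $h':=h(\,\cdot\,|L)$, where the argument $L$ denotes encoder $L$, and let $Q_b':=Q_{b+1}$ for $b\le L-2$. This is an $(L-1)$-system on $\Omega_{L-1}$. Put $w:=h(Q_1)=e(0,1)$. Every single encoder determines $Q_1$, so $h'(l)\le h(l|Q_1)=x_l-w$. Thus
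\begin{equation}\label{eq:c2}
x_l'\le x_l-w,\qquad e'(a-1,b-1)\ge e(a,b)\ \ (a\ge1),\qquad e'(0,L-1)=e(0,L)-x_L .
\end{equation}
Set $\mu'_{0,L-1}:=\mu_{0,L}$, and $\mu'_{a-1,b-1}:=\mu_{a,b}$ for $a\ge1$ and $(a,b)\ne(1,L)$. The support of $\mu'$ is almost nested. Recalling that $\mu_{1,L}=0$, we find
\[
\psi_{t+1}(z+1)=\psi_t'(z)+\mu_{0,L}\qquad(1\le t\le L-1,\ z\ge0).
\]
Also $\psi_{j+1}(1)\ge\mu_{0,L}$ for $0\le j\le L-1$. Now $\Lambda_j'$ is either $0$ or $\psi_t'(t-j)$ for some $t>j$. In both cases $\Lambda_j\ge\Lambda_j'+\mu_{0,L}$, for $0\le j\le L-1$. Finally, $\Lambda_0\ge\psi_1(1)=\mu_{0,1}+\mu_{0,L}$. It follows that
\begin{align*}
V_\mu(x)&=\Lambda_0w+V_\mu(x_1-w,\ldots,x_L-w)\\
&\ge(\mu_{0,1}+\mu_{0,L})w+V_{\mu'}(x_1-w,\ldots,x_{L-1}-w)+\mu_{0,L}(x_L-w)\\
&\ge\mu_{0,1}w+\mu_{0,L}x_L+V_{\mu'}(x')\\
&\ge\mu_{0,1}w+\mu_{0,L}x_L+\mu_{0,L}\big(e(0,L)-x_L\big)+\sum_{1\le a<b}\mu_{a,b}\,e(a,b).
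\end{align*}
The third line uses the monotonicity of $V_{\mu'}$, and the fourth uses the induction hypothesis and \eqref{eq:c2}. The last expression is the right side of \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}]
By Lemma~\ref{lem:ach}, only $\cR\subseteq\cR_{lay}$ needs proof. Take an admissible tuple and the system of Lemma~\ref{lem:lim}. Let $\mathcal C$ be the set of arrays $(E_d(a,b))_{a<b}$, where $d\ge0$ satisfies
\begin{equation}\label{eq:budget}
\sum_{t>j}d_{j,t}\le x_{(j+1)}-x_{(j)},\qquad0\le j\le L-1.
\end{equation}
This set is compact and convex. Since $\sum_{a<b}\mu_{a,b}E_d(a,b)=\sum_{j<t}\psi_t(t-j)\,d_{j,t}$, the maximum of $\mu\cdot y$ over $y\in\mathcal C$ is $V_\mu(x)$.

Let $\mathcal D$ be the closed convex set of arrays $y$ with $y_{0,L}=e(0,L)$ and $y_{a,b}\ge e(a,b)$ for all critical pairs. If $\mathcal C$ and $\mathcal D$ were disjoint, some $\mu$ would satisfy
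\[
\max_{y\in\mathcal C}\mu\cdot y<\inf_{y\in\mathcal D}\mu\cdot y.
\]
The infimum is then finite. Apart from its entry $(0,L)$, $\mu$ must therefore be nonnegative and supported on critical pairs, and the infimum equals $\mu\cdot e$. This contradicts Proposition~\ref{prop:key}.

So some $d$ satisfying \eqref{eq:budget} has $E_d\in\mathcal D$. Summing \eqref{eq:budget} over $j<l$ gives \eqref{eq:lay1}, because $x_{(l)}\le R_{(l)}$. The bounds on $e$ in Lemma~\ref{lem:lim} give \eqref{eq:lay2} and \eqref{eq:lay3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Parts 2 and 3 are proved in Appendix~\ref{app:ex}. For part 1, take the system of Lemma~\ref{lem:lim}, label the encoders so that $x_1\le\cdots\le x_L$, and set $x_0:=0$. With $r_l^{(t)}$ from Proposition~\ref{prop:win} and the convention $0/0=0$, define
\[
d_{j,t}:=(x_{j+1}-x_j)\sum_{l=j+1}^L\frac{r_l^{(t)}}{(l-j)\,x_l},\qquad0\le j<t\le L.
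\]
Since $\sum_tr_l^{(t)}=x_l$, we have $\sum_{t>j}d_{j,t}\le\gamma_L(x_{j+1}-x_j)$. So \eqref{eq:lay1} holds for the rates $\gamma_LR_l$. In $E_d(a,b)$, keep only the terms with $l\le t-a$. For these $t-j-a\ge l-j$, and hence
\[
E_d(a,b)\ge\sum_{t=a+1}^b\;\sum_{l=1}^{t-a}\frac{r_l^{(t)}}{x_l}\sum_{j<l}(x_{j+1}-x_j)
=\sum_{t=a+1}^b\;\sum_{l=1}^{t-a}r_l^{(t)}\ge e(a,b)\ge c(a,b).
\]
The bound by $e(a,b)$ is \eqref{eq:win} with $s=0$. This is \eqref{eq:lay2}, and \eqref{eq:lay3} holds for large $R_0$.
\end{proof}

\section{Concluding Remarks}\label{sec:con}
Layered coding with a generic precoder attains the minimum sum rate and the minimum key rate under every set of secrecy requirements. It attains the entire admissible rate region when the critical pairs are almost nested.

The exact region for general requirements remains open. The codes of Appendix~\ref{app:ex} indicate what a solution must contain. In them, the large encoders store in the clear a source that the small encoders carry in coded form. Once that source is removed, the symbols of the small encoders are reused as keys. We do not know whether codes of this kind suffice in general. Nor do we know whether the factor $\gamma_L$ in Theorem~\ref{thm:general} can be replaced by an absolute constant.

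\appendix
\section{Proof of Lemma~\ref{lem:ach}}\label{app:ach}
Label the encoders so that $R_1\le\cdots\le R_L$, and let $d$ satisfy \eqref{eq:lay1}--\eqref{eq:lay3}. Fix $\eta>0$ and a prime $q>|\cF|2^L$. Put
\[
k_i:=\Big\lceil\frac{(1+\eta)nH(S_i)}{\log q}\Big\rceil,\qquad n_{j,t}:=\Big\lceil\frac{(1+2\eta)n\,d_{j,t}}{\log q}\Big\rceil .
\]
By \eqref{eq:lay2}, for large $n$, all $(T,a)\in\cF$ and all $b$,
\begin{equation}\label{eq:count}
\sum_{i\in T:\;m_i\le b}k_i\le\sum_{j<t\le b}(t-j-a)^+n_{j,t}.
\end{equation}

\emph{Step 1: uniform messages.} A source that serves as a key must be made exactly uniform. We do this by homophonic coding (cf.\ \cite{JKM}). Let $M=q^{k_i}$, and let $P$ be the law of $S_i^n$. Reserve disjoint subsets of $\mathbb F_q^{k_i}$, one of size $\lfloor MP(s)\rfloor$ for each sequence $s$. Give probability $1/M$ to each pair $(s,w)$ with $w$ reserved for $s$. Complete this in any way to a coupling of $S_i^n$ with a uniform $W_i\in\mathbb F_q^{k_i}$.

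For any set $\mathcal T$ of sequences, the mass added in the completion is at most $P(\mathcal T^c)+|\mathcal T|/M$. For a typical set of size at most $2^{(1+\eta/2)nH(S_i)}$ this tends to zero. So $W_i$ determines $S_i^n$ with vanishing error probability. The encoders use the key to draw $W_i$ given $S_i^n$, independently for different $i$.

\emph{Step 2: layers.} Let $Y\in\mathbb F_q^\kappa$, where $\kappa:=\sum_{j<t}(t-j)n_{j,t}$. Split $Y$ into blocks, with $n_{j,t}$ blocks of type $(j,t)$ and length $t-j$. Encode each block of type $(j,t)$ by an $[L-j,t-j]$ Reed--Solomon code, and give one symbol to each of the encoders $j+1,\ldots,L$.

Let $F_b$ be the space of linear forms in the blocks with $t\le b$. Let $C_A$ be the span of the forms stored by the encoders in $A$. Any $b$ encoders hold at least $b-j$ symbols of each block of type $(j,t)$, so $F_b\subseteq C_U$ for $|U|=b$. A set $A$ with $|A|\le a$ holds at most $a$ symbols of each block, so
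\begin{equation}\label{eq:dim}
\dim(F_b+C_A)-\dim C_A\ge\sum_{j<t\le b}(t-j-a)^+n_{j,t}.
\end{equation}

\emph{Step 3: precoding.} We choose $k_i$ forms for each source $i$, one form at a time, taking the sources in order of nondecreasing $m_i$. A form for source $i$ is chosen in $F_{m_i}$ and outside every subspace
\[
C_A+\operatorname{span}\{\text{forms already chosen for sources in }T\},
\]
where $(T,a)\in\cF$, $i\in T$, and $|A|\le a$. The number of forms already chosen for $T$ is less than the left side of \eqref{eq:count} with $b=m_i$. By \eqref{eq:dim}, none of these subspaces contains $F_{m_i}$. There are fewer than $q$ of them, so they do not cover $F_{m_i}$, and the choice is possible.

For every $(T,a)\in\cF$ and $|A|\le a$, the forms of $T$ are now linearly independent modulo $C_A$. Since $(\cI,0)\in\cF$, all the chosen forms are linearly independent, and we extend them to a basis. Define $Y$ by letting the forms of source $i$ take the value $W_i$, and letting the remaining forms take independent uniform key values. Then $Y$ is uniform.

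Any $m_i$ encoders recover $W_i$, because its forms lie in $F_{m_i}$. For $(T,a)\in\cF$ and $|A|\le a$, linear independence implies that $X_A$ is independent of $W_T$. As $S_T^n\to W_T\to X_A$ is a Markov chain, $I(S_T^n;X_A)=0$. Encoder $l$ stores $\sum_{j<l}\sum_{t>j}n_{j,t}$ symbols, so its rate is at most $(1+2\eta)R_l+o(1)$. Finally, Fano's inequality gives
\[
H(X_{\Omega_L}|S_\cI^n)\le H(Y)-I(Y;S_\cI^n)\le n\big[(1+2\eta)E_d(0,L)-H_\Sigma+o(1)\big].
\]
Using \eqref{eq:lay3} and letting $\eta\to0$ completes the proof.

\section{Proof of Lemma~\ref{lem:lim}}\label{app:lim}
Take a sequence of codes with $\epsilon\to0$ and $n\to\infty$. For each code, $1/n$ times the entropy function of the variables $X_l$ and $S_i^n$ is a polymatroid on the disjoint union of $\Omega_L$ and $\cI$. These polymatroids are uniformly bounded, so a subsequence converges to a polymatroid $h$.

The rate constraints give $h(l)\le R_l$ and $h(\Omega_L)\le R_0+H_\Sigma$. Fano's inequality gives $h(i|U)=0$ whenever $|U|\ge m_i$. Thus $Q_b:=\{i:m_i\le b\}$, $b<L$, defines an $L$-system.

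Let $|A|=a$, let $(T,a')\in\cF$ with $a'\ge a$, and put $T_b:=\{i\in T:m_i\le b\}$. We have $h(T_b|Q_b)=0$ for every $b\le L$. Hence
\[
h(Q_b|A)\ge h(T_b|A)=\sum_{i\in T_b}H(S_i),
\]
where the equality follows from secrecy and the independence of the sources. This proves $e(a,b)\ge c(a,b)$.

\section{Two Problems Beyond the Nesting Condition}\label{app:ex}
Both codes below meet the joint secrecy requirements, and hence the individual ones. The lower bounds use only individual secrecy.

\subsection*{Proof of Theorem~\ref{thm:general}, part 2}
Let $L=4$, and let $S_1,S_2,S_3$ be uniform bits with $(N_i,m_i)=(0,2),(1,3),(2,4)$. With independent uniform key bits $Z_1,Z_2$, put
\begin{align*}
X_1&=Z_1, & X_3&=(S_1,\;S_2+Z_1,\;Z_2),\\
X_2&=S_1+Z_1, & X_4&=(S_1,\;S_2+Z_1,\;S_3+Z_1+Z_2).
\end{align*}
Any two encoders recover $S_1$. Any three include one of $\{1,2\}$ and one of $\{3,4\}$, so they recover $Z_1$ and $S_2$. All four recover $S_3$.

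Each $X_l$ is uniform given $(S_2,S_3)$. A pair of encoders other than $\{3,4\}$ sees at most one of $Z_2$ and $S_3+Z_1+Z_2$, so it learns nothing about $S_3$. The pair $(X_3,X_4)$ is equivalent to $(S_1,S_2+Z_1,Z_2,S_3+Z_1)$, which is uniform given $S_3$. Hence $(1,1,3,3)\in\overline\cR$.

Now let $d$ satisfy \eqref{eq:lay1} and \eqref{eq:lay2}. Each of $c(0,2)$, $c(1,3)$, $c(2,4)$ is at least $1$, so
\begin{align*}
\tfrac94&\le\tfrac34E_d(0,2)+\tfrac12E_d(1,3)+E_d(2,4)\\
&=\tfrac34d_{0,1}+2(d_{0,2}+d_{0,3}+d_{0,4})+\tfrac34d_{1,2}+\tfrac12d_{1,3}+d_{1,4}\\
&\le2\sum_td_{0,t}+\sum_td_{1,t}\le R_{(1)}+R_{(2)}.
\end{align*}
Therefore $(1,1,3,3)\notin\overline\cR_{lay}$. Every long pair has $a\le2$ when $L=4$, so this problem satisfies \eqref{eq:nest} with $a+2$ in place of $a+1$.

\subsection*{Proof of Theorem~\ref{thm:general}, part 3}
Let $L=8$, and let $S_1,S_2,S_3$ be uniform on $\mathbb F_7$ with $(N_i,m_i)=(0,3),(3,5),(5,8)$. Rates are measured in symbols. By \cite[Th.~1]{BLLLM}, a single source with thresholds $(N_i,m_i)$ can be encoded exactly when every $m_i-N_i$ of the rates sum to at least $H(S_i)$.

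Superposition coding thus achieves the sum rate $8(\frac13+\frac12+\frac13)$. This is optimal by Theorem~\ref{thm:sum}: the recursion gives $d_3^*=\frac13$, $d_5^*=\frac12$, $d_8^*=\frac13$, and all other $d_t^*=0$. On the other hand, every superposition code has
\[
R_1+R_2+R_3\ge1+\tfrac32+1=\tfrac72 .
\]

We construct a code with $R_1=R_2=R_3=1$. Let $Z_1,Z_2$ be independent uniform keys. The \emph{small} encoders $l=1,2,3$ store $X_l=Z_1+lZ_2+l^2S_1$. Each of the five \emph{large} encoders $4,\ldots,8$ stores $S_1$ and one share from each of three independent Shamir schemes \cite{Sha}:
\[
\text{$2$-out-of-$5$ for }S_2+Z_1,\qquad\text{$4$-out-of-$5$ for }S_2,\qquad\text{$5$-out-of-$5$ for }S_3+Z_2 .
\]

Any three encoders recover $S_1$, either directly or by interpolation. Five encoders include four large ones, or else two small and two large ones. In the first case they recover $S_2$ from its shares. In the second they recover $Z_1$, $Z_2$, and $S_2+Z_1$. All eight encoders recover $S_3$.

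Consider three encoders. If at most one is large, the shares they hold are independent of the sources and of $(Z_1,Z_2)$, so they learn nothing about $S_2$. Otherwise their view is a function of $S_1$, $S_2+Z_1$, at most one symbol $Z_1+lZ_2$, and independent randomness. This is again independent of $S_2$, since $l\ne0$.

Consider five encoders. If they miss a large encoder, they learn nothing about $S_3$. The view of the five large encoders is a function of $S_1$, $S_2$, $Z_1$, $S_3+Z_2$, and independent randomness, which is also independent of $S_3$.

Finally, let $|A|=3$ and choose $A'\supseteq A$ with $|A'|=5$. Since $X_{A'}$ determines $S_2$,
\[
I(S_2,S_3;X_A)\le I(S_2;X_A)+I(S_3;X_{A'})=0 .
\]
So $(1,1,1,4,4,4,4,4)$ is admissible, and superposition coding does not achieve it.

\begin{thebibliography}{99}
\bibitem{Roc} J. R. Roche, \emph{Distributed Information Storage}, Ph.D. thesis, Stanford University, 1992.
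\bibitem{Yeu} R. W. Yeung, ``Multilevel diversity coding with distortion,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, 1995.
\bibitem{RYH} J. R. Roche, R. W. Yeung, and K. P. Hau, ``Symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.
\bibitem{YZ} R. W. Yeung and Z. Zhang, ``On symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{GY} T. Guo and R. W. Yeung, ``The explicit coding rate region of symmetric multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1801.02376.
\bibitem{BLLLM} A. Balasubramanian, H. D. Ly, S. Li, T. Liu, and S. L. Miller, ``Secure symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013; arXiv:1201.1935.
\bibitem{JML} J. Jiang, N. Marukala, and T. Liu, ``Symmetrical multilevel diversity coding and subset entropy inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1111.0689.
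\bibitem{GTLY} T. Guo, C. Tian, T. Liu, and R. W. Yeung, ``Weakly secure symmetric multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:2006.05839.
\bibitem{GGX} T. Guo, L. Guo, Y. Xu, C. Li, S. Jin, and R. W. Yeung, ``Sliding secure symmetric multilevel diversity coding,'' arXiv:2401.14723, 2024.
\bibitem{DM} A. De Santis and B. Masucci, ``Multiple ramp schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{WLK} J. Wu, N. Liu, and W. Kang, ``Multiple threshold schemes under the weak secure condition,'' arXiv:2312.05737, 2023.
\bibitem{CY} N. Cai and R. W. Yeung, ``Secure network coding on a wiretap network,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
\bibitem{BN} K. Bhattad and K. R. Narayanan, ``Weakly secure network coding,'' in \emph{Proc. NetCod}, 2005.
\bibitem{ChY} Q. Chen and R. W. Yeung, ``Partition-symmetrical entropy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
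\bibitem{MC} F. Mat\'u\v{s} and L. Csirmaz, ``Entropy region and convolution,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{JKM} H. N. Jendal, Y. J. B. Kuhn, and J. L. Massey, ``An information-theoretic treatment of homophonic substitution,'' in \emph{Proc. EUROCRYPT}, 1989.
\bibitem{Sha} A. Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, 1979.
\end{thebibliography}

\end{document}
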